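\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Lum}{{\cal L}}
\newcommand{\as}{\alpha_s}
\newcommand{\zb}{\bar z}
\begin{document}

\begin{center}
{\Large Hard Scattering Luminosity Measurement\\[2mm] from the Momentum Sum Rule}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A luminosity obtained by counting $W$ and $Z$ bosons inherits the full
uncertainty of the parton densities. We remove this dependence, up to one
small number. Vector boson plus jet distributions, the $Z$ count and the
momentum sum rule determine the luminosity at any order of perturbative QCD.
The only external information on the proton is the momentum carried by
partons too soft to be probed, and we prove that this last input cannot be
eliminated. For the LHC acceptance and benchmark densities, the logarithmic
sensitivity of the luminosity to the external densities falls from 2 to 0.16,
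and to 0.017 if the sum rule is imposed at a low scale. Predicted top quark
pair counts need no external densities at all. The results are analytic, and
no total experimental uncertainty is claimed.
\end{abstract}

\section{Introduction}

The luminosity $\Lum$ is the ratio of an event count to a cross section. For a
hard process the cross section is calculable, but it is quadratic in the parton
density functions (PDFs). Giele and Keller~\cite{GK} propagated the PDF
uncertainty into a luminosity based on the $W$ and $Z$ counts. For the D0
run~1b sample they found $80.3^{+2.3}_{-2.8}$~pb$^{-1}$.

The fits have since improved, while the dependence on them has remained. At
13.6~TeV the PDF uncertainty quoted for a single set is 0.7\% for the fiducial
$W$ cross section and 0.9\% for the $Z$~\cite{CMSWZ}. Some fits have smaller
errors~\cite{NNPDF40}, but different groups disagree by up to a few
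percent~\cite{PDF4LHC}. These fits also contain LHC cross sections, and so rely
on earlier LHC luminosity calibrations. In practice $Z$ counting is used to
transfer a calibration between data sets~\cite{SM,CMSZ}. The absolute scale
comes from beam scans, for which the best result is 0.73\%~\cite{CMSlumi}.
Methods based on soft or exclusive reactions are reviewed in ref.~\cite{KMOR}.

Here we derive an absolute hard scattering luminosity of the form
\begin{equation}\label{main}
\Lum=\frac{(G+Q)^2}{(1-\epsilon)^2}\ .
\end{equation}
The quantities $G$ and $Q$ are explicit functionals of event distributions
inside the detector acceptance. They involve no fitted PDFs and no
parametrization. The number $\epsilon$ is the momentum fraction carried by
partons below the smallest accessible $x$.

The closest earlier work is that of Dittmar, Pauss and Z\"urcher~\cite{DPZ}.
They proposed to measure parton luminosities with $W$, $Z$ and $Z$+jet events,
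and to use these in place of the proton luminosity. We show how to recover the
proton luminosity from such measurements. The converse use of the sum rule,
testing it with data of known normalization, was proposed in ref.~\cite{SC}
and carried out in ref.~\cite{NNPDFsum}. The relation between a flux factor and
the sum rule has also been discussed for the pomeron~\cite{Pom}. To our
knowledge the construction leading to eq.~(\ref{main}), the proof that its
input is minimal, and the cancellation found in section~5 are new.

Section 2 lists the assumptions. In section 3 we separate the parton channels
without using PDFs. Section 4 derives the luminosity, first at lowest order
and then at any order. Section 5 evaluates what dependence remains and compares
it with the counting method. Section 6 treats top quark pairs, and section 7
contains the conclusions.

\section{Theoretical Framework}

We consider $pp$ collisions at energy $\sqrt S$. The densities $f_i(x)$ are
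defined in the $\overline{\rm MS}$ scheme with four massless flavors, at a
scale $\mu$ of order $M_Z$. The label $\Sigma$ denotes the sum over all quarks
and antiquarks. It is convenient to absorb the luminosity by defining
\begin{equation}
h_i(x)=\sqrt{\Lum}\,f_i(x)\ .
\end{equation}

We assume leading power factorization~\cite{CSS}. The expectation of an infrared
safe weighted event count is then
\begin{equation}\label{fact}
N=\sigma[h]\equiv\sum_{ij}\int d\xi_1\,d\xi_2\;h_i(\xi_1)\,h_j(\xi_2)\,
\hat\sigma_{ij}(\xi_1,\xi_2)\ .
\end{equation}
The $\hat\sigma_{ij}$ are treated as formal power series in $\as$. We make the
regularity assumptions of any fixed order calculation: the densities are smooth
and vanish as a power at $x=1$, and the perturbative convolutions preserve this
up to logarithms. The gluon density, the singlet density and the Born $Z$
cross section are taken to be positive.

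Couplings and masses are regarded as known. Electroweak corrections and quark
mixing with the third generation are left out. All statements refer to
expected event distributions in the fiducial volume, corrected for detector
response and backgrounds.

For a cutoff $x_0$ define
\begin{equation}\label{GQ}
G=\int_{x_0}^1dx\,x\,h_g\ ,\qquad Q=\int_{x_0}^1dx\,x\,h_\Sigma\ ,\qquad
\epsilon=\int_0^{x_0}dx\,x\,(f_g+f_\Sigma)\ .
\end{equation}
The momentum sum rule $\int_0^1dx\,x(f_g+f_\Sigma)=1$ is exact in this scheme.
It gives $G+Q=\sqrt\Lum\,(1-\epsilon)$, which is eq.~(\ref{main}). The problem
is to measure $G$ and $Q$ when neither $\Lum$ nor any $f_i$ is known.

One kinematic fact will be used repeatedly. Write $p^\pm=E\pm p_z$, and suppose
an observable requires a group of final state particles whose total momentum
has $p^+\ge x_0\sqrt S$ and $p^-\ge x_0\sqrt S$. All other particles have
$p^\pm\ge0$, so momentum conservation forces $\xi_1,\xi_2\ge x_0$. Collinear
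counterterms evaluate lower order cross sections at reduced momentum fractions,
and therefore have the same support. At every order such an observable depends
only on the restriction of $h$ to $[x_0,1]$. We call it \emph{closed}. The same
property of the evolution equations underlies the method of truncated
moments~\cite{FMPR}.

\section{Cross Sections and Channel Separation}

Consider a lepton pair with momentum $V=\ell+\bar\ell$ and mass $M$, produced
with a leading jet of momentum $j$. For every event define
\begin{equation}\label{kin}
x_1=\frac{V^++j^+}{\sqrt S}\ ,\qquad x_2=\frac{V^-+j^-}{\sqrt S}\ ,\qquad
z=\frac{x_1j^-}{x_1j^-+x_2j^+}\ ,
\end{equation}
and let $\Omega$ be the lepton direction in the Collins--Soper frame. We set
$\hat s=x_1x_2S$, $r=M^2/\hat s$, $\rho=1-r$, $\zb=1-z$ and $k=\ell-\bar\ell$.
At lowest order $x_{1,2}$ are the momentum fractions of the incoming partons
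$p_{1,2}$, and
\begin{equation}\label{dots}
2p_1\!\cdot\! V=\hat s(1-\rho z)\ ,\qquad
2p_2\!\cdot\! V=\hat s(1-\rho\zb)\ ,\qquad 2j\!\cdot\! V=\hat s\rho\ .
\end{equation}

The tree matrix elements are well known~\cite{BGK}. Their parts even and odd in
$k$ are built from
\begin{align}
e(p,p')&=\frac3{\hat s^2}\left[(p\!\cdot\! V)^2+(p\!\cdot\! k)^2
+(p'\!\cdot\! V)^2+(p'\!\cdot\! k)^2\right],\\
o(p,p')&=\frac6{\hat s^2}\left[(p'\!\cdot\! V)(p'\!\cdot\! k)
-(p\!\cdot\! V)(p\!\cdot\! k)\right].
\end{align}
The channels $gq$, $qg$ and $q\bar q$ have the even functions
\begin{equation}
E_1=\frac{e(p_2,j)}{z}\ ,\qquad E_2=\frac{e(p_1,j)}{\zb}\ ,\qquad
E_3=\frac{e(p_1,p_2)}{z\zb}\ .
\end{equation}
The odd functions $O_1,O_2,O_3$ follow by replacing $e$ with $o$. The Born
event density is
\begin{equation}\label{born}
\frac{dN}{dx_1dx_2\,dM^2dz\,d\Omega}=\frac{\alpha^2\as}{36\pi M^2\hat s}
\sum_{c=1}^3n_c\,(X_cE_c+Y_cO_c)\ ,
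\end{equation}
with $n_1=n_2=1$ and $n_3=8/(3\rho)$. The densities enter through
\begin{align}
X_1&=h_g(x_1)\sum_q\kappa_q\,[h_q(x_2)+h_{\bar q}(x_2)]\ ,\nonumber\\
X_3&=\sum_q\kappa_q\,[h_q(x_1)h_{\bar q}(x_2)+h_{\bar q}(x_1)h_q(x_2)]\ ,
\end{align}
and $X_2$ is $X_1$ with $x_1\leftrightarrow x_2$. To obtain $Y_c$ from $X_c$,
replace $\kappa_q$ by $\tilde\kappa_q$ and reverse the sign inside the brackets.
The couplings are
\begin{equation}
\kappa_q,\ \tilde\kappa_q=\tfrac14\left[|a_{LL}|^2+|a_{RR}|^2
\pm\left(|a_{LR}|^2+|a_{RL}|^2\right)\right],
\end{equation}
where
$a_{\lambda\lambda'}=e_qe_\ell+g^q_\lambda g^\ell_{\lambda'}
M^2/(M^2-M_Z^2+iM_Z\Gamma_Z)$ and the $g$ are the chiral $Z$ couplings in units
of the electric charge.

\emph{For $0<r<1$ the six functions $E_c$, $O_c$ are linearly independent on
every nonempty open set of $(z,\Omega)$.} They are analytic on the connected
space $(0,1)\times S^2$, so a linear relation on an open set holds everywhere.
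Its parts even and odd under $k\to-k$ must then vanish separately.

For the even part we average over $\Omega$. For massless $p$ one has
$\langle(p\cdot k)^2\rangle=(p\cdot V)^2/3$, and eq.~(\ref{dots}) gives
\begin{equation}
\langle E_1\rangle=\frac{r^2+\rho^2}{z}+2r\rho+\rho^2z\ ,\qquad
\langle E_3\rangle=\frac{1+r^2}{z\zb}-2\rho^2\ ,
\end{equation}
with $\langle E_2\rangle$ equal to $\langle E_1\rangle$ at $z\to\zb$. Suppose
$\sum_c\beta_c\langle E_c\rangle=0$. The term linear in $z$ requires
$\beta_1=\beta_2$. The constant term and the residue at $z=0$ then require
\begin{equation}
(4r+\rho)\,\beta_1=2\rho\,\beta_3\ ,\qquad
(r^2+\rho^2)\,\beta_1=-(1+r^2)\,\beta_3\ .
\end{equation}
The first equation gives $\beta_1$ and $\beta_3$ equal signs and the second
gives them opposite signs. Hence all $\beta_c$ vanish.

For the odd part we use $V\cdot k=0$ to write $j\cdot k=p_1\cdot k+p_2\cdot k$.
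When $0<z<1$ the beams are not collinear in the rest frame of $V$, so
$p_1\cdot k$ and $p_2\cdot k$ are independent functions of $\Omega$. The
coefficients of $3p_1\cdot k/\hat s$ in $O_1$, $O_2$ and $O_3$ are
\begin{equation}
\frac\rho z\ ,\qquad \frac{\rho-r}{\zb}-\rho\ ,\qquad -\frac1z-\frac r{\zb}\ .
\end{equation}
Only the second has a constant term. Of the other two, only the third has a pole
at $z=1$. They are therefore independent, which completes the proof.

We can now project out each channel, as in the method of optimal
observables~\cite{opt}. Call the six functions $F_a$. Choose a smooth
$\omega(z,\Omega)\ge0$, not identically zero, with support inside the fiducial
region at the given $(x_1,x_2)$. Define
\begin{equation}\label{dual}
\Gamma_{ab}=\int dz\,d\Omega\;\omega F_aF_b\ ,\qquad
w_a=\omega\sum_b(\Gamma^{-1})_{ab}F_b\ .
\end{equation}
Independence makes $\Gamma$ positive definite, and
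$\int dz\,d\Omega\,w_aF_b=\delta_{ab}$. Weighting the events with $w_a$ thus
isolates one of the $X_c$ or $Y_c$, whatever the densities are. The choice of
$\omega$ does not affect this expectation value. No extrapolation outside the
fiducial region occurs, so the PDF dependent acceptance correction neglected in
ref.~\cite{GK} is absent.

Next we separate the flavors. With $\sin^2\theta_W=0.231$, the ratio
$\kappa_u/\kappa_d$ changes from 4 at small $M$ to about 0.8 at $M_Z$. The ratio
$\tilde\kappa_u/\tilde\kappa_d$ changes from 2 to about 0.55. Both are
nonconstant rational functions of $M^2$. For all but finitely many $M'<M_Z$,
the values of $X_1$ and $Y_1$ at $M_Z$ and $M'$ can therefore be solved for
the products of $h_g(x_1)$ with
\begin{equation}\label{four}
h_u+h_c\ ,\qquad h_{\bar u}+h_{\bar c}\ ,\qquad h_d+h_s\ ,\qquad
h_{\bar d}+h_{\bar s}
\end{equation}
at $x_2$. Requiring a charm jet, defined by an infrared safe
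algorithm~\cite{IFN}, leaves only $q=c$ in $X_1$ and $Y_1$. This gives the
products with $h_c$ and $h_{\bar c}$.

To separate $d$ from $s$ we use $W^\mp$ plus a charm jet, in the narrow width
approximation. Only the channels 1 and 2 contribute, with angular functions
$E_1\pm O_1$ and $E_2\pm O_2$. For $W^-$ the first multiplies
\begin{equation}
h_g(x_1)\left[|V_{cs}|^2h_s(x_2)+|V_{cd}|^2h_d(x_2)\right],
\end{equation}
and for $W^+$ it multiplies the same combination of antiquarks.

The $W$ mass constraint fixes $|y_\ell-y_\nu|$ but not its sign. To avoid
resolving the sign with PDFs, we use the event density at $y_\ell=y_\nu$, where
the two solutions coincide. This is the equator of the Collins--Soper sphere,
so together with $z$ it again forms a connected analytic space. On it
$E_1\pm O_1$ diverges as $z\to0$ and is bounded as $z\to1$, while $E_2\pm O_2$
does the opposite. The two are independent and eq.~(\ref{dual}) applies. Since
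$|V_{cs}|\ne|V_{cd}|$, combining the result with eq.~(\ref{four}) completes
the separation.

We have thus constructed weighted event counts $T_i$, with weights free of PDFs,
whose Born expectations are
\begin{equation}\label{T}
T_i(x_1,x_2)=h_g(x_1)\,h_i(x_2)\ ,\qquad
i=u,d,s,c,\bar u,\bar d,\bar s,\bar c\ .
\end{equation}
Their sum $T_\Sigma$ needs only $X_1$ in the untagged lepton pair sample.

\section{Luminosity Determination}

Eq.~(\ref{T}) is available only at accepted points $(x_1,x_2)$, and these do not
fill the square $[x_0,1]^2$. Its product form lets us do with much less. We
need an interval $K\subset[x_0,1]$ such that $K\times K$ is accepted. We also
need each $x\in[x_0,1]$ to be accepted, in either order, with a range of
partners $y\in K$. Let $\psi(x,y)\ge0$ be a smooth function supported on such
pairs, and nonzero for some $y$ at each $x$.

As an example take $\sqrt S=13.6$~TeV, $|\eta|<2.5$, and transverse momentum
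thresholds of 25~GeV for leptons and 30~GeV for the jet. Every point with
$\sqrt{\hat s}\ge130$~GeV and $\frac12|\ln(x_1/x_2)|\le2.4$ is accepted. To see
this, put all three particles at the same rapidity and let the leptons share
their energy equally. The jet then has $p_T\ge33$~GeV and each lepton has
$p_T>32$~GeV. We may therefore take
\begin{equation}
x_0=10^{-3}\ ,\qquad K=[0.01,0.12]\ .
\end{equation}
Partners in $[0.1,0.12]$ work for every $x\ge x_0$, and all of $K$ works for
$x\ge0.01$.

We start at lowest order. Write $I_g=\int_Kh_g$ and $I_\Sigma=\int_Kh_\Sigma$.
In each of the following equations the middle expression is measured, and the
last follows from eq.~(\ref{T}):
\begin{align}
t_g(y)&=\int_Kdy'\,T_\Sigma(y,y')=I_\Sigma\,h_g(y)\ ,\label{first}\\
t_\Sigma(y)&=\int_Kdy'\,T_\Sigma(y',y)=I_g\,h_\Sigma(y)\ ,\\
C&=\int_Kdy\,t_g(y)=I_gI_\Sigma\ ,\\
\phi_i(x)&=C\,\frac{\int dy\,\psi(x,y)\,T_i(y,x)}{\int dy\,\psi(x,y)\,t_g(y)}
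=I_g\,h_i(x)\ ,\\
\phi_g(x)&=C\,\frac{\int dy\,\psi(x,y)\,T_\Sigma(x,y)}
{\int dy\,\psi(x,y)\,t_\Sigma(y)}=I_\Sigma\,h_g(x)\ .
\end{align}

This fixes all densities on $[x_0,1]$ up to the single constant $I_g$. To find
it we use the inclusive count $N_Z$ of fiducial lepton pairs near the $Z$ peak,
with rapidity restricted by $Me^{-|y_V|}\ge x_0\sqrt S$. In the example this
means $|y_V|\lesssim1.9$. The count is closed. Its Born cross section
$\sigma_Z^{(0)}$ is quadratic in the quark densities and does not contain the
gluon, so $\sigma_Z^{(0)}[\phi]=I_g^2N_Z$. Hence
\begin{equation}\label{last}
I_g=\sqrt{\frac{\sigma_Z^{(0)}[\phi]}{N_Z}}\ ,\qquad
h_i=\frac{\phi_i}{I_g}\ ,\qquad h_g=\frac{I_g\,\phi_g}{C}\ .
\end{equation}
Eqs.~(\ref{GQ}) and (\ref{main}) now give the luminosity at lowest order.

At higher orders new channels such as $gg$ and $qq$ open, and $x_{1,2}$ differ
from the parton momentum fractions. We keep the same weights and apply them to
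all selected events, using the variables of eq.~(\ref{kin}). Denote the
resulting data by $D=(T_i,N_Z)$. All of them are closed, because the weights
require $x_{1,2}\ge x_0$. Eq.~(\ref{fact}) therefore takes the form
\begin{equation}
D=B_0[h]+\sum_{n\ge1}\as^n\,B_n[h]\ ,
\end{equation}
where each $B_n$ is a calculable quadratic functional of $h$ on $[x_0,1]$
alone. Eqs.~(\ref{first})--(\ref{last}) define a map $R$ from data to densities
with $R(B_0[h])=h$. Its definition does not require the data to have the
product form. We set
\begin{equation}\label{iter}
h^{(0)}=R(D)\ ,\qquad
h^{(m)}=R\Big(D-\sum_{n=1}^m\as^n\,B_n[h^{(m-1)}]\Big)\ .
\end{equation}
The corrections are thus evaluated with densities taken from the same data.
Let $G^{(m)}$ and $Q^{(m)}$ be the integrals (\ref{GQ}) of $h^{(m)}$. Our main
result is that \emph{for arbitrary densities obeying the assumptions of
section~2, and for every $m\ge0$,}
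\begin{equation}\label{allorder}
\frac{\big(G^{(m)}+Q^{(m)}\big)^2}{(1-\epsilon)^2}
=\Lum\,\big[1+O(\as^{m+1})\big]\ .
\end{equation}

To prove it, note that $R$ is composed of integrations, products, divisions and
one square root. Each denominator, and the argument of the square root, has a
positive leading term. All these operations preserve the agreement of two power
series through a given order, so
\begin{equation}\label{stable}
R\big(B_0[h]+O(\as^{m+1})\big)=h+O(\as^{m+1})\ .
\end{equation}
In particular $h^{(0)}=h+O(\as)$. Suppose $h^{(m-1)}=h+O(\as^m)$. Since $B_n$ is
quadratic, for $n\ge1$ we have
$\as^nB_n[h^{(m-1)}]=\as^nB_n[h]+O(\as^{m+1})$. The argument of $R$ in
eq.~(\ref{iter}) is then $B_0[h]+O(\as^{m+1})$, and eq.~(\ref{stable}) gives
\begin{equation}\label{hm}
h^{(m)}=h+O(\as^{m+1})\ .
\end{equation}
Integrating and applying the sum rule yields eq.~(\ref{allorder}). The
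remainder is a perturbative truncation error of the usual kind. The
next-to-next-to-leading order calculations needed for $m=2$ exist~\cite{NNLO}.

The input $\epsilon$ cannot be avoided. \emph{Suppose we know only that the
densities at the scale $\mu$ are nonnegative and obey the momentum and valence
sum rules. Then every $\Lum'>(G+Q)^2$ is compatible with all closed observables,
and no $\Lum'<(G+Q)^2$ is.}

The second statement follows from eq.~(\ref{main}) and $\epsilon\ge0$. For the
first, put $f'_i=h_i/\sqrt{\Lum'}$ on $[x_0,1]$. These densities carry the
momentum $(G+Q)/\sqrt{\Lum'}<1$. Continue them smoothly to zero in a thin layer
below $x_0$. Each valence sum rule now fails by a finite amount, which we repair
by adding quarks or antiquarks at $x<\delta$. The momentum spent on both steps
tends to zero with $\delta$ and the width of the layer. Give the remaining
positive momentum to gluons below $x_0$. All sum rules now hold, and
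$\sqrt{\Lum'}f'=h$ on $[x_0,1]$, so every closed observable is unchanged at every
order. One external number is therefore necessary as well as sufficient.

That number can be made much smaller. Most of the momentum found below $x_0$ at
the scale $\mu$ arrived there by evolution from the measured region. We can
account for this part by imposing the sum rule at a lower perturbative scale
$\mu_0$. Backward evolution makes a sharp cutoff singular, so we use
\begin{equation}
\chi(x)=\theta(x-x_0)\left[1-(x_0/x)^4\right]^p
=\int_{1-i\infty}^{1+i\infty}\frac{dn}{2\pi i}
\Big(\frac x{x_0}\Big)^n\tilde\chi(n)\ ,
\end{equation}
where $p$ is a positive integer and
$\tilde\chi(n)=4^pp!/[n(n+4)\cdots(n+4p)]$.

Let $U(n)$ be the $2\times2$ matrix which evolves the moments
$\int_0^1dx\,x^{n+1}(f_\Sigma,f_g)$ from $\mu$ down to $\mu_0$. At fixed order
the anomalous dimension matrix is analytic for ${\rm Re}\,n\ge1$. Its norm there
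is at most $A_g\ln|n|+\mbox{const}$, where $A_g=3\as/\pi+\ldots$ is the
coefficient of $1/(1-x)_+$ in the gluon splitting function~\cite{VMV}. So $U$ is
analytic in this half plane, and Gronwall's inequality gives
\begin{equation}
\|U(n)\|\le\mbox{const}\cdot|n|^\nu\ ,\qquad
\nu=\int_{\mu_0^2}^{\mu^2}\frac{d\bar\mu^2}{\bar\mu^2}\,A_g\ .
\end{equation}

Choose $p>\nu$ and define, for $i=\Sigma,g$,
\begin{equation}\label{chi}
\chi_i(x)=\int_{1-i\infty}^{1+i\infty}\frac{dn}{2\pi i}
\Big(\frac x{x_0}\Big)^n\tilde\chi(n)\,
\big[U_{\Sigma i}(n)+U_{gi}(n)\big]\ .
\end{equation}
The integrand falls at least as fast as $|n|^{\nu-p-1}$. The integral therefore
converges absolutely, and $\chi_i$ is continuous and bounded. For $x\le x_0$ the
contour can be closed to the right, so $\chi_i$ vanishes there. Exchanging the
$x$ and $n$ integrations gives
\begin{equation}
\sum_{i=\Sigma,g}\int_{x_0}^1dx\,x\,\chi_i(x)f_i(x,\mu)
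=\int_0^1dx\,x\,\chi(x)\,(f_\Sigma+f_g)(x,\mu_0)\ .
\end{equation}
With the sum rule at $\mu_0$ this becomes
\begin{align}
\Lum&=\frac1{(1-\epsilon_0)^2}
\left[\int_{x_0}^1dx\,x\,(\chi_gh_g+\chi_\Sigma h_\Sigma)\right]^2,\label{low}\\
\epsilon_0&=\int_0^1dx\,x\,[1-\chi(x)]\,(f_g+f_\Sigma)(x,\mu_0)\ .
\end{align}
The weights $\chi_i$ contain no PDFs. By eq.~(\ref{hm}), inserting $h^{(m)}$
again leaves a relative error of order $\as^{m+1}$.

\section{Remaining Uncertainties and Comparisons}

\begin{table}[t]
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}\hline
$x$ & $10^{-3}$ & $10^{-4}$ & $10^{-5}$ & $10^{-6}$ & $10^{-7}$\\ \hline\hline
$xf_g$ & 31.34 & 90.22 & 222.8 & 503.6 & 1085\\
$xf_\Sigma$ & 11.59 & 28.96 & 65.92 & 141.5 & 294.8\\ \hline
\end{tabular}
\end{center}
\caption{Four flavor benchmark densities at $\mu=100$~GeV, taken from table~2 of
ref.~\cite{bench}.}\label{tabpdf}
\end{table}

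Whatever the error of the external densities, they change the luminosity only
through
\begin{equation}\label{sens}
\frac{\delta\Lum}{\Lum}=\frac{2\epsilon}{1-\epsilon}\,
\frac{\delta\epsilon}{\epsilon}\ ,
\end{equation}
or the same expression with $\epsilon_0$. To find the size of the coefficient we
use the published benchmark of ref.~\cite{bench}. It is a simple model of the
proton and not a fit, so it supplies magnitudes but no PDF errors.

We interpolate table~\ref{tabpdf} by powers of $x$. A decade on which $x^2f$
runs from $v_1$ to $v_2$ then contributes $(v_1-v_2)\ln10/\ln(v_1/v_2)$ to the
momentum. Below $x_0=10^{-3}$ this gives 0.056 for the gluon and 0.019 for the
quarks, so $\epsilon\simeq0.075$.

The benchmark starts at $\mu_0^2=2$~GeV$^2$ with $\as=0.35$. At leading order
$\nu=\frac{36}{25}\ln(0.35/0.1176)=1.57$, so we take $p=2$. At small $x$ the
input is $x(f_g+f_\Sigma)\simeq2.63\,x^{-0.1}$, which gives
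\begin{equation}
\epsilon_0\simeq2.63\,x_0^{0.9}
\left(\frac1{0.9}+\frac2{3.1}-\frac1{7.1}\right)=0.0085\ .
\end{equation}

\begin{table}[t]
\begin{center}
\begin{tabular}{|l||l|c|}\hline
Method & External input & Sensitivity\\ \hline\hline
$W$, $Z$ counting & normalization of the quark densities & 2\\
eq.~(\ref{main}) & $\epsilon\simeq0.075$ & 0.16\\
eq.~(\ref{low}) & $\epsilon_0\simeq0.0085$ & 0.017\\ \hline
\end{tabular}
\end{center}
\caption{The sensitivity $|d\ln\Lum/d\ln(\mbox{input})|$ for $x_0=10^{-3}$.}
\label{tabsens}
\end{table}

The sensitivities are collected in table~\ref{tabsens}. The three inputs are not
equally well known, so the gain in uncertainty is smaller than the ratio of the
entries. An assumed 2\% error on $\epsilon$, or a 20\% error on $\epsilon_0$,
changes $\Lum$ by about 0.3\%. To match the 0.7\% PDF uncertainty quoted for $W$
counting, $\epsilon_0$ would have to be wrong by 40\%.

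Eq.~(\ref{low}) does rely on perturbative evolution down to $\mu_0$, and it is
more sensitive to the data near $x_0$. The first effect can be gauged from the
same table of ref.~\cite{bench}, which uses approximate four-loop evolution. At
fixed input its renormalization scale variations move $\epsilon$ by about 0.5\%
of its value. This corresponds to about 0.1\% in $\Lum$.

The flavor separation is experimentally the hardest step, but its errors largely
cancel. At lowest order
\begin{equation}
P\equiv GQ=\frac1C\int_{x_0}^1dx\,x\,\phi_g(x)\int_{x_0}^1dx\,x\,\phi_\Sigma(x)
\end{equation}
depends on $T_\Sigma$ alone. The charm tags, the $W$ sample, the decay
asymmetries and $N_Z$ enter eq.~(\ref{main}) only through $Q$:
\begin{equation}\label{stat}
(1-\epsilon)^2\Lum=\Big(Q+\frac PQ\Big)^2=\frac{4P}{1-b^2}\ ,\qquad
b=\frac{Q-G}{Q+G}\ .
\end{equation}
If $Q$ is wrong by a factor $e^t$, the luminosity is wrong by
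$(\cosh t+b\sinh t)^2$. The linear term vanishes when quarks and gluons carry
equal momentum.

At the weak scale the proton is close to this point. Leading order evolution
with four flavors gives
\begin{equation}
\langle x\rangle_g(\mu)=\frac47+\Big[\langle x\rangle_g(\mu_0)-\frac47\Big]
\Big(\frac{\as(\mu)}{\as(\mu_0)}\Big)^{56/75}.
\end{equation}
The benchmark value $\langle x\rangle_g(\mu_0)=0.365$ becomes 0.48 at 100~GeV.
Removing the momentum below $x_0$ leaves 0.424 for gluons and 0.501 for quarks,
so $b\simeq0.08$. A 1\% error in the quark normalization then changes $\Lum$ by
less than 0.2\%, compared with 2\% in the counting method. At this order one
could even omit the flavor separation: knowing only that $|b|\le0.1$ fixes the
factor $1/(1-b^2)$ to $\pm0.5\%$.

The normalization of the jet samples does not cancel. If all $T_i$ change by a
common fraction $\delta_T$ and $N_Z$ changes by a fraction $\delta_Z$,
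eqs.~(\ref{first})--(\ref{last}) give
\begin{equation}\label{norm}
\frac{\delta\Lum}{\Lum}=(1-b)\,\delta_T+b\,\delta_Z\ .
\end{equation}
Errors in $\as$, in the jet efficiency and in the perturbative normalization of
the jet cross sections therefore enter with a coefficient near one. The unused
coefficient $X_3$ provides a check. The reconstructed quark densities do not
depend on $\delta_T$, so comparing their prediction for $X_3$ with its measured
value determines any such factor common to all channels.

We have not evaluated the statistical error, the detector errors or the size of
the remainder in eq.~(\ref{allorder}). The weights take both signs and can
amplify all three. A measurement would also need electroweak corrections,
including the calculable photon term in the sum rule~\cite{LUX}.

\section{Using the Measured Luminosity}

As in ref.~\cite{GK} we take top quark pairs as the application. Select pairs
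with $2m_te^{-|y_{t\bar t}|}\ge x_0\sqrt S$, which in our example means
$|y_{t\bar t}|\lesssim3.2$. This selection is closed. Let $\sigma^{(m)}_{t\bar t}$
be the cross section through relative order $\as^m$. Eqs.~(\ref{fact}) and
(\ref{hm}) give the expected number of events
\begin{equation}
N_{t\bar t}=\sigma^{(m)}_{t\bar t}[h^{(m)}]\,\big[1+O(\as^{m+1})\big]\ .
\end{equation}
Neither $\Lum$ nor $\epsilon$ appears. The corresponding Tevatron prediction
from the $W$ and $Z$ counts alone, $401^{+17}_{-16}$ events, still required an
average over external PDFs~\cite{GK}. Here no such average is left. This carries
out the parton luminosity proposal of ref.~\cite{DPZ} at any order, and it holds
for every closed observable.

To compare with another experiment one needs the cross section itself,
\begin{equation}
\sigma_{t\bar t}^{obs}=(1-\epsilon)^2\,\frac{N_{t\bar t}^{obs}}{(G+Q)^2}\ .
\end{equation}
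Its dependence on external densities is that of table~\ref{tabsens}. The
dependence cancels in the ratio of two measurements that use the same $x_0$ and
$\mu$, even at different beam energies.

\section{Conclusions}

An absolute luminosity can be derived from hard scattering data without fitted
parton densities in the region the experiment probes. The construction is
explicit, stays inside the fiducial volume, and holds at every order of leading
power perturbative QCD. It reduces the external information from nine functions
to one number, and no method based on the same range of $x$ can do without such
a number.

At the LHC that number can be a momentum fraction of about 0.85\%, judging from
benchmark densities. An error of 20\% on it shifts the luminosity by 0.34\%.
This should be compared with PDF uncertainties of 0.7--0.9\% within one set, and
differences of up to a few percent between sets, for $W$ and $Z$ counting. The
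nearly equal sharing of momentum between quarks and gluons also suppresses the
lowest order effect of the quark normalization by an order of magnitude.

The improvement concerns the dependence on external PDFs. In exchange, the method
depends on the measurement and calculation of vector boson plus jet
distributions. We have not shown that its total uncertainty can beat that of $Z$
counting, or the 0.73\% reached with beam scans. Deciding this requires a
numerical higher order study with a detector simulation.

\end{document}
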